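\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}
\def\ave#1{\langle#1\rangle}
\def\tr{\,{\rm tr}\,}
\def\ii{{\rm i}}
\def\sx{\sigma^{\rm x}}
\def\sy{\sigma^{\rm y}}
\def\sz{\sigma^{\rm z}}
\def\rL{{\rm L}}
\def\rR{{\rm R}}
\def\LL{\hat{\cal L}}
\def\DD{\hat{\cal D}}
\def\EE{\hat{\cal E}}

\begin{document}

\title{Negative differential conductivity in arbitrarily long
Heisenberg XXZ chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negative differential conductivity is proved for all sufficiently long
boundary driven XXZ spin $1/2$ chains. With frequently reset border spins it
occurs for every anisotropy $|\Delta|\ge1$, beyond a length independent of
$\Delta$. With Lindblad baths it occurs for every $|\Delta|>1$ and every
coupling strength. The main step is a lower bound of order $1/N^2$ on the
current through $N$ spins at any fixed non-maximal driving, where no exact
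steady state is known.
\end{abstract}

\maketitle

A spin chain between two magnetization reservoirs is a basic model of
interacting quantum transport beyond linear response (see Ref.~\cite{review}
for a review). In the easy-axis XXZ chain it displays {\em negative
differential conductivity} (NDC): as the driving $\mu$ approaches its maximal
value $1$, the current decreases. Prosen \cite{prosen07} found this in a model
with repeatedly reset border spins. His evidence was numerical for $N\le16$
spins, and analytical for $N=4$ in the limit of frequent resets. Benenti
{\em et al.} \cite{epl,prb} observed the same effect with Lindblad baths and
attributed it to ferromagnetic domains. The non-equilibrium steady state
(NESS) at $\mu=1$ was later found exactly \cite{prosen11,kps,zeno}, and its
current decays exponentially with $N$.

This determines one point of the current-field characteristic. To establish
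NDC one must also show that some weaker driving gives a larger current.
Linear response does not show it, since its range of validity could shrink
exponentially with $N$. Indeed, Ref.~\cite{prb} left open whether long chains
insulate at every driving. To our knowledge the evidence for NDC in long
chains has remained numerical or heuristic.

In this paper we prove NDC for all sufficiently long chains, with both kinds
of baths. We show that at fixed $0<\mu<1$ the current cannot decay faster than
$1/N^2$, so that exponential insulation occurs only at $\mu=1$. For frequent
resets we prove NDC at the isotropic point as well. The argument does not
require solving for the NESS. A small current means a small entropy
production, and this forces the end spins to be nearly uncorrelated with the
rest of the chain. An operator identity then shows that such a state cannot
be stationary.

We first fix the setting. The Hamiltonian of $n$ spins is
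$H_n=\sum_{k=1}^{n-1}h_k$, with
\begin{equation}
h_k=\sx_k\sx_{k+1}+\sy_k\sy_{k+1}+\Delta\sz_k\sz_{k+1},
\end{equation}
and it conserves $M=\sum_k\sz_k$. The baths are described by the one-spin
states $\omega_{\rL,\rR}=(1\pm\mu\sz)/2$, where $0<\mu\le1$. The current $j$
is the net rate of upward flips made by the left bath in the NESS.

In the {\em reset model} \cite{prosen07}, $N$ spins evolve with
$U=e^{-\ii\tau H_N}$, after which the two border spins are replaced by
$\omega_\rL$ and $\omega_\rR$. The NESS of the $N-2$ interior spins obeys
\begin{equation}
\rho={\rm tr}_{\rm border}\,
U(\omega_\rL\otimes\rho\otimes\omega_\rR)U^\dagger .
\label{eq:reset}
\end{equation}
The current vanishes as $\tau\to0$, so we consider
$I(\mu)=\lim_{\tau\to0}j/\tau$. We show below that this limit exists. It is
the quantity computed for $N=4$ in Ref.~\cite{prosen07}.

To treat both kinds of baths together we use a family of master equations on
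$n$ spins,
\begin{align}
\LL\rho&=-\ii[K,\rho]+\DD\rho=0,\label{eq:lind}\\
K&=H_n+\phi(\sz_1-\sz_n),\qquad \DD=\DD_\rL+\DD_\rR,\nonumber\\
\DD_\rL&=\gamma_+D[\sigma^+_1]+\gamma_-D[\sigma^-_1]+\kappa D[\sz_1],
\nonumber\\
\DD_\rR&=\gamma_+D[\sigma^-_n]+\gamma_-D[\sigma^+_n]+\kappa D[\sz_n].
\nonumber
\end{align}
Here $D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$,
$\gamma_\pm=\Gamma(1\pm\mu)/2$, $\Gamma>0$, $\kappa\ge0$, and
\begin{equation}
j=\tfrac{\Gamma}{2}(\mu-\ave{\sz_1})=\tfrac{\Gamma}{2}(\mu+\ave{\sz_n}).
\label{eq:j}
\end{equation}
The {\em Lindblad model} of Refs.~\cite{epl,prb} is the case $n=N$,
$\phi=\kappa=0$.

In both models, rotating every second spin by $\pi$ about the z axis and
taking the complex conjugate reverses $\Delta$ without changing $j$. We may
therefore put $\Delta=\cosh\eta\ge1$ with $\eta\ge0$. We write
$[r]=\sinh r\eta/\sinh\eta$, with $[r]=r$ at $\Delta=1$. In
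Eq.~(\ref{eq:lind}) we only need $0\le\phi\le\Delta$.

Our results are the following. For the reset model with $N\ge5$ and
$\Delta\ge1$, let $\ell=\lfloor N/2\rfloor$ and
$s=\sum_{r=0}^{N-4}e^{r\eta}$. Then, for $0<\mu<1$,
\begin{align}
I(\mu)&\ge\frac{\mu(1-\mu^2)^2}{400\,\Delta^2(N-2)^2},\label{eq:R1}\\
I(\mu)&\ge\frac{\mu}{\{1+(\sinh\eta+\Delta\mu)s\}^2},\label{eq:R2}
\end{align}
while at maximal driving
\begin{equation}
1/[\ell]^2\le I(1)\le 8/[\ell]^2 .
\label{eq:R3}
\end{equation}
These bounds imply
\begin{equation}
\lim_{N\to\infty}\ \inf_{\Delta\ge1}\ \sup_{0<\mu<1}
\frac{I(\mu)}{I(1)}=\infty .
\label{eq:R4}
\end{equation}
{\em Thus there is an absolute constant $N_0$ such that every chain with
$N\ge N_0$ and $|\Delta|\ge1$ has NDC for all $\tau<\tau_0(N,\Delta)$.}
It suffices that $N\ge14$ if $|\Delta|\ge2$, and that $N\ge126$ if
$|\Delta|=1$.

For the Lindblad model no limit is taken. For all $N\ge3$, $\Delta>1$,
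$\Gamma>0$ and $0<\mu<1$,
\begin{align}
j(\mu)&\ge\frac{\Gamma\mu(1-\mu^2)^2}{1600\,(\Delta+\Gamma)^2N^2},
\label{eq:L1}\\
j(1)&\le C(\Delta,\Gamma)\,\Delta^{-N}.\label{eq:L2}
\end{align}
{\em Thus at any fixed coupling and any fixed $0<\mu<1$, the ratio
$j(\mu)/j(1)$ grows at least exponentially with $N$.}

The main new ingredients are the lower bounds (\ref{eq:R1}), (\ref{eq:R2})
and (\ref{eq:L1}). Equations (\ref{eq:R3}) and (\ref{eq:L2}) put the decay
found in Refs.~\cite{prosen11,zeno} into the form of inequalities valid at
every length. Below, $\|\cdot\|$ is the operator norm and $n\ge3$.

We start with the standard facts on uniqueness \cite{frigerio,unique}, and
recall their proof because we shall reuse it. {\em An operator $F$ commuting
with $K$ and $\sigma_1^\pm$ is a scalar.} Indeed, if $F$ acts trivially on
sites $1,\dots,k$, the part of $[K,F]$ that flips spin $k$ is
$\sx_k[\sx_{k+1},F]+\sy_k[\sy_{k+1},F]$. It must vanish, so $F$ is trivial on
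site $k+1$ too.

{\em For $\mu<1$ a NESS $\rho$ of (\ref{eq:lind}) has full rank.} Let $P$
project on its kernel. Stationarity gives $\tr P\DD\rho=0$, hence
$PL(1-P)=0$ for every jump operator $L$. The jump operators come in adjoint
pairs, so $P$ commutes with them. Then $P\LL\rho=0$ gives $PK\rho=0$, that is
$[K,P]=0$. Therefore $P=0$.

{\em A NESS of full rank is the only NESS}, also at $\mu=1$. With the rates
absorbed into the jump operators, every $F$ satisfies
\begin{multline}
\LL^\dagger(F^\dagger F)-F^\dagger\LL^\dagger F-(\LL^\dagger F^\dagger)F\\
=\sum_L[L,F]^\dagger[L,F].
\label{eq:cdc}
\end{multline}
If $\LL^\dagger F=0$, the left side has zero expectation, so $[L,F]=0$, and
likewise $[L,F^\dagger]=0$. Then $\DD^\dagger F=0$ and $[K,F]=0$, so $F$ is a
scalar. The kernels of $\LL^\dagger$ and $\LL$ are thus one-dimensional.

Next we show that a small current decouples the end spins. We use the entropy
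production \cite{spohn} in the eigenbasis of the state, together with a
Cauchy--Schwarz estimate of the kind used for thermodynamic speed limits
\cite{funo,vu}. Let $0<\mu<1$, write the NESS as
$\rho=\sum_mp_m\ket m\bra m$, and put
\begin{gather*}
w_{lm}=|\bra l\sigma_1^+\ket m|^2,\qquad \beta=\ln(\gamma_+/\gamma_-),\\
x_m=\gamma_+p_m,\qquad y_l=\gamma_-p_l .
\end{gather*}
Then $j=\sum_{l,m}w_{lm}(x_m-y_l)$. Define
\begin{equation}
\Sigma_\rL=\sum_{l,m}w_{lm}(x_m-y_l)\ln\frac{x_m}{y_l}\ge0,
\end{equation}
and define $\Sigma_\rR$ in the same way with $\sigma_n^-$ in place of
$\sigma_1^+$. The left spin flips contribute $\Sigma_\rL-\beta j$ to
$-\tr(\LL\rho\,\ln\rho)$, and the right ones contribute $\Sigma_\rR-\beta j$.
The commutator contributes nothing. Dephasing of spin $k$ contributes
$\frac\kappa2\sum|\bra l\sz_k\ket m|^2(p_m-p_l)\ln(p_m/p_l)\ge0$.
The total is zero, so
\begin{equation}
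\Sigma_\rL+\Sigma_\rR\le2\beta j .
\label{eq:ep}
\end{equation}

Let $\Lambda(x,y)=(x-y)/\ln(x/y)=\int_0^1x^ty^{1-t}{\rm d}t$ be the
logarithmic mean. It is concave, homogeneous of degree one, and increasing in
both arguments. For any operator $Y$ we therefore have
\begin{align}
&|\ave{\gamma_+Y\sigma_1^+-\gamma_-\sigma_1^+Y}|^2\nonumber\\
&\quad=\Big|\sum_{l,m}Y_{ml}\bra l\sigma_1^+\ket m(x_m-y_l)\Big|^2
\nonumber\\
&\quad\le\Sigma_\rL\sum_{l,m}|Y_{ml}|^2\Lambda(x_m,y_l)\nonumber\\
&\quad\le\Sigma_\rL\,
\Lambda(\gamma_+\ave{YY^\dagger},\gamma_-\ave{Y^\dagger Y})\nonumber\\
&\quad\le\Sigma_\rL\|Y\|^2\,\Gamma\mu/\beta .
\label{eq:cs}
\end{align}

Let $\EE_\rL W={\rm tr}_1(\omega_\rL W)$ be the average of an observable over
spin $1$ in the bath state. Define $\EE_\rR$ similarly on spin $n$, and put
$\EE=\EE_\rL\EE_\rR$. For Hermitian $W$,
\begin{equation}
W-\EE_\rL W=\sigma_1^+B+\sigma_1^-B^\dagger+(\sz_1-\mu)C,
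\end{equation}
where $B=W_{\uparrow\downarrow}$ and
$C=(W_{\uparrow\uparrow}-W_{\downarrow\downarrow})/2$ act on the other spins.
Both have norm at most $\|W\|$. The choice $Y=\sz_1B-\sigma_1^-C$ gives
\[
\gamma_+Y\sigma_1^+-\gamma_-\sigma_1^+Y
=\Gamma\sigma_1^+B+\tfrac\Gamma2(\sz_1-\mu)C,
\]
whose Hermitian part is $\frac\Gamma2(W-\EE_\rL W)$. Hence, with
$\delta_{\rL,\rR}=(\mu\Sigma_{\rL,\rR}/\Gamma\beta)^{1/2}$,
Eqs.~(\ref{eq:cs}) and (\ref{eq:ep}) give
\begin{equation}
\begin{gathered}
|\ave{W-\EE_\rL W}|\le2\delta_\rL(\|B\|+\|C\|),\\
\delta_\rL+\delta_\rR\le2\sqrt{\mu j/\Gamma}.
\end{gathered}
\label{eq:dec1}
\end{equation}
The first inequality has a mirror image at the right end. Applying that one
to $\EE_\rL W$ and adding, we find
\begin{equation}
|\ave W-\ave{\EE W}|\le8\|W\|\sqrt{\mu j/\Gamma}.
\label{eq:dec}
\end{equation}
The factor $\beta$, which diverges as $\mu\to1$, has cancelled.

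In the NESS, $\ave{\LL^\dagger X}=0$ for every $X$. If $\EE\LL^\dagger X$ is a
nonzero multiple of the identity, Eq.~(\ref{eq:dec}) with $W=\LL^\dagger X$
bounds $j$ from below. The dissipators and the boundary fields leave
$\omega_\rL$ and $\omega_\rR$ invariant, so
\begin{equation}
\EE\LL^\dagger X=\EE\,\ii[H_n,X].
\label{eq:EL}
\end{equation}

We construct such an $X$ from the energy current, which is conserved in the
bulk \cite{znp}. The energy current alone is not enough, because it is even
under spin reversal and the contributions of the two ends cancel. We
therefore multiply it by $M$. Quadratically extensive charges have been used
before to bound equilibrium diffusion constants \cite{prosen14,mkp,doyon};
here we use one at finite driving.

Let $(J_{\rm x},J_{\rm y},J_{\rm z})=(1,1,\Delta)$. For distinct $a,b,c$,
\begin{equation}
\ii[h_k,\sigma_k^a\sigma_{k+1}^b]
=2\epsilon_{abc}(J_b\sigma_k^c-J_a\sigma_{k+1}^c).
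\label{eq:comm}
\end{equation}
Define $Q=\sum_{k=1}^{n-2}Q_k$, where
\begin{equation}
Q_k=\tfrac\ii2[h_k,h_{k+1}]
=\sum_{a,b,c}\epsilon_{abc}J_aJ_c\,\sigma_k^a\sigma_{k+1}^b\sigma_{k+2}^c,
\end{equation}
and also
\begin{align*}
v_k&=\sx_k\sy_{k+1}-\sy_k\sx_{k+1},\\
g_k&=(1+\Delta^2)(\sx_k\sx_{k+1}+\sy_k\sy_{k+1})+2\Delta\sz_k\sz_{k+1}.
\end{align*}
Equation (\ref{eq:comm}) gives
\begin{align}
\ii[h_k,v_k]&=4(\sz_k-\sz_{k+1}),\label{eq:hv}\\
\ii[h_k,Q_k]&=4\Delta\,\vec\sigma_k\cdot\vec\sigma_{k+2}-2g_{k+1},\nonumber\\
\ii[h_{k+1},Q_k]&=2g_k-4\Delta\,\vec\sigma_k\cdot\vec\sigma_{k+2}.\nonumber
\end{align}
By the Jacobi identity, $[h_{k+2},Q_k]+[h_k,Q_{k+1}]=0$. Summing over $k$,
\begin{equation}
\ii[H_n,Q]=2(g_1-g_{n-1}).
\label{eq:HQ}
\end{equation}
Our test operator is
\begin{equation}
\begin{aligned}
X&=\tilde QM+\Delta(1-\mu^2)(v_1+v_{n-1}),\\
\tilde Q&=Q+\Delta\mu(v_1-v_{n-1}).
\end{aligned}
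\label{eq:X}
\end{equation}
It is Hermitian because $[\tilde Q,M]=0$. By (\ref{eq:hv}) and (\ref{eq:HQ}),
\begin{align*}
\ii[H_n,\tilde Q]={}&4\Delta(\sz_1-\mu)(\sz_2+\mu)\\
&-4\Delta(\sz_n+\mu)(\sz_{n-1}-\mu)+\cdots,
\end{align*}
where each omitted term flips spin $1$ or spin $n$. Such terms are annihilated
by $\EE$, also after multiplication by $M$. Moreover,
$\EE_\rL\{(\sz_1-\mu)M\}=\EE_\rR\{(\sz_n+\mu)M\}=1-\mu^2$. Therefore
\begin{align*}
\EE\,\ii[H_n,\tilde QM]&=4\Delta(1-\mu^2)(2\mu+\sz_2-\sz_{n-1}),\\
\EE\,\ii[H_n,v_1+v_{n-1}]&=4(2\mu-\sz_2+\sz_{n-1}).
\end{align*}
The interior spins drop out of the combination (\ref{eq:X}), and we obtain
the operator identity
\begin{equation}
\EE\,\ii[H_n,X]=16\,\Delta\,\mu(1-\mu^2).
\label{eq:key}
\end{equation}

Although $X$ is quadratically extensive, $\|\LL^\dagger X\|$ grows only
linearly with $n$. Counting Pauli strings gives $\|v_k\|\le2$,
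$\|Q_k\|\le6\Delta$, $\|g_k\|\le6\Delta^2$ and $\|[\sz_1,Q]\|\le8\Delta$.
Hence $\|[K,Q]\|\le40\Delta^2$. Also
$\|[K,v_1]\|\le8+4(1+\Delta)+4\phi\le20\Delta$, and the same holds for
$v_{n-1}$. Thus
\begin{equation}
\|[K,X]\|\le40\Delta^2\{(1+\mu)n+1-\mu^2\}\le80\Delta^2n .
\label{eq:n1}
\end{equation}
Up to an operator acting trivially on spin $1$, $X$ equals
\begin{multline}
(Q_1+\Delta\mu v_1)M+(\tilde Q-Q_1-\Delta\mu v_1)\sz_1\\
+\Delta(1-\mu^2)v_1,
\label{eq:n2}
\end{multline}
which has norm at most $8\Delta n+6\Delta(n-3)+4\Delta\le14\Delta n$. Since
$\|D[L]^\dagger F\|\le2\|L\|^2\|F\|$, we get
$\|\DD_\rL^\dagger X\|\le28(\Gamma+\kappa)\Delta n$, and similarly on the
right. Altogether $\|\LL^\dagger X\|\le80\Delta(\Delta+\Gamma+\kappa)n$.
Equations (\ref{eq:dec}), (\ref{eq:EL}) and (\ref{eq:key}) now yield
\begin{equation}
j\ge\frac{\Gamma\mu(1-\mu^2)^2}{1600\,(\Delta+\Gamma+\kappa)^2n^2}.
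\label{eq:low1}
\end{equation}
In particular, (\ref{eq:L1}) is proved.

At $\Delta=1$ the maximally driven current is itself of order $1/N^2$, so near
this point we need a second test operator. Let
\begin{equation}
G=\sum_{1\le k<l\le n}\sigma_k^+\,
e^{\eta(\sz_{k+1}+\dots+\sz_{l-1})}\,\sigma_l^- .
\end{equation}
At $\eta=0$ this is the almost conserved operator of
Refs.~\cite{prosenZ,prosen14}. The exponential string is that of the quantum
group generators \cite{ps}. Introduce the one-site matrices
\[
{\bf A}=\begin{pmatrix}1&\sigma^+&0\\0&e^{\eta\sz}&\sigma^-\\0&0&1
\end{pmatrix},\quad
{\bf A}'=\begin{pmatrix}0&\nu\sigma^+&-\sz\\0&0&\nu\sigma^-\\0&0&0
\end{pmatrix},
\]
with $\nu=2\sinh\eta$, so that $G=({\bf A}_1\cdots{\bf A}_n)_{13}$. They obey
$[h_1,{\bf A}_1{\bf A}_2]={\bf A}'_1{\bf A}_2-{\bf A}_1{\bf A}'_2$.
The nontrivial entries of this relation are the two-spin identities
\begin{gather*}
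[h_1,\sigma_1^+\sigma_2^-]=\sz_2-\sz_1,\\
[h_1,\sigma_1^+e^{\eta\sz_2}+\sigma_2^+]
=\nu(\sigma_1^+e^{\eta\sz_2}-\sigma_2^+),
\end{gather*}
and the reflected adjoint of the second one. The sum over bonds telescopes to
\begin{equation}
[H_n,G]=\sz_n-\sz_1+\nu(G_\rL-G_\rR),
\end{equation}
where $G_\rL$ and $G_\rR$ collect the terms of $G$ with $k=1$ and with $l=n$,
respectively. Their norms are at most $s_n=\sum_{r=0}^{n-2}e^{r\eta}$.

For $X'=\frac\ii2(G-G^\dagger)$ it follows that
$\LL^\dagger X'=2\mu+W_\rL+W_\rR$, with
\begin{align*}
W_\rL&=\sz_1-\mu-(\lambda_+G_\rL+{\rm h.c.}),\\
W_\rR&=-\sz_n-\mu-(\lambda_-G_\rR+{\rm h.c.}),
\end{align*}
and $\lambda_\pm=\phi\pm\sinh\eta+\ii(\Gamma/4+\kappa)$. Here
$\EE_\rL W_\rL=\EE_\rR W_\rR=0$ and $|\lambda_-|\le|\lambda_+|$. Stationarity
and (\ref{eq:dec1}) give
$2\mu\le2(\delta_\rL+\delta_\rR)(1+|\lambda_+|s_n)$, and so
\begin{equation}
j\ge\frac{\Gamma\mu}{4(1+|\lambda_+|s_n)^2}.
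\label{eq:low2}
\end{equation}

We turn to maximal driving, $\mu=1$ and $\kappa=0$, where we use the following
result of Ref.~\cite{prosen11}. A {\em path} of length $n$ is a sequence of
non-negative integers $r_0,\dots,r_n$ with $r_0=r_n=0$ and
$|r_i-r_{i-1}|\le1$. Its amplitude is a product with one factor $d_r$ for each
level step at height $r$, and one factor $c_r$ for each up step from $r$ to
$r+1$:
\begin{equation}
\begin{aligned}
d_r&=\cosh r\eta+\tfrac z2[r],\\
c_r&=[r+1]\big\{(\tfrac{z^2}4+\sinh^2\eta)[r]+z\cosh r\eta\big\}.
\end{aligned}
\label{eq:amp}
\end{equation}
Let $S_n$ be the sum over paths of the amplitude times
$\sigma^{r_1-r_0}\otimes\dots\otimes\sigma^{r_n-r_{n-1}}$, where $\sigma^0=1$
and $\sigma^{\pm1}=\sigma^\pm$. Then $S_n$ is triangular with unit diagonal,
and
\begin{equation}
[H_n,S_n]=-z(\sz\otimes S_{n-1}-S_{n-1}\otimes\sz).
\label{eq:HS}
\end{equation}
In the notation of Ref.~\cite{prosen11}, $z=\ii\varepsilon$, $d_r=a_r^0$ and
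$c_r=a_r^+a_r^-$. Both sides of (\ref{eq:HS}) are polynomials in $z$, so it
holds for all complex $z$.

Boundary fields can be included in this solution \cite{kps}. To check the
case we need, write $S_n=1\otimes S_{n-1}+\sigma^+\otimes R$. The terms of
$\LL(S_nS_n^\dagger)$ coming from the left end are
\begin{multline*}
(\Gamma-2\,{\rm Im}\,z)\,\sz\otimes S_{n-1}S_{n-1}^\dagger\\
+\big\{(\ii\bar z-\tfrac\Gamma2-2\ii\phi)\,
\sigma^+\otimes RS_{n-1}^\dagger+{\rm h.c.}\big\}.
\end{multline*}
They vanish for $z=2\phi+\ii\Gamma/2$. The right end gives the same condition,
by reflection and spin reversal. Hence $\rho\propto S_nS_n^\dagger$ is a NESS
of full rank, and it is unique. Its block with spin $1$ down is proportional
to $S_{n-1}S_{n-1}^\dagger$, so
\begin{equation}
j(1)=\frac\Gamma2\frac{Z_{n-1}}{Z_n},\qquad Z_n=2^{-n}\tr S_nS_n^\dagger .
\label{eq:jZ}
\end{equation}
Different paths give orthogonal operators. Therefore $Z_n$ is a sum of
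positive path weights, with a factor $|d_r|^2$ for each level step at height
$r$, and $|c_r|/2$ for each step between $r$ and $r+1$ in either direction.

We compare $Z_n$ with $Z_{n-1}$ by lifting half of a path. Fix
$k=\lfloor n/2\rfloor$. A path of length $n-1$ whose $k$-th step is up or
level is mapped to
\[
0,\ r_0+1,\dots,r_{k-1}+1,\ r_k,\dots,r_{n-1}.
\]
A path whose $k$-th step is down or level is mapped to
\[
r_0,\dots,r_{k-1},\ r_k+1,\dots,r_{n-1}+1,\ 0 .
\]
Each map is injective, so the weights of all the images add up to at most
$2Z_n$. The second map is the mirror image of the first, with $n-k\ge k$
lifted points. It is enough to estimate the gain in weight under the first.

In the Lindblad model $z$ is imaginary. We have $[r+1]\ge\Delta[r]$ and
$\cosh(r+1)\eta\ge\Delta\cosh r\eta$. Applying these to the real and imaginary
parts in (\ref{eq:amp}) shows that each of the $k-1$ lifted steps gains a
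factor of at least $\Delta^2$. The added first step has weight $\Gamma/4$. The
weight of the $k$-th step is multiplied by $2|d_{r+1}|^2/|c_r|$ or by
$|c_r|/2|d_r|^2$. For $\Delta>1$ these ratios are bounded away from zero,
because $|d_r|^2e^{-2r\eta}$ and $|c_r|e^{-2r\eta}$ are positive and have
positive limits. Hence $Z_n\ge{\rm const}\cdot\Delta^{2k}Z_{n-1}$, with a
constant depending only on $\Delta$ and $\Gamma$. This proves (\ref{eq:L2}).

For the reset model we shall need $z=2\Delta$, where $d_r=[r+1]$ and
$c_r=[r+1][r+2]$. The weight of a path is then $\prod_i[r_i+1]^2$, times $1/2$
for each step that is not level. Since $r_i\le i$ and $[r+2]/[r+1]$ decreases
with $r$, lifting multiplies the product by at least
\[
\prod_{i=0}^{k-1}\frac{[i+2]^2}{[i+1]^2}=[k+1]^2 .
\]
If the $k$-th step is not level, the path has one image, with the same number
of non-level steps. If it is level, the path has two images, each with two
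more non-level steps. In both cases the total gain is at least $[k+1]^2/2$.

For a bound in the other direction, let $T$ be the tridiagonal matrix on
$0\le r\le k$ with $T_{rr}=[r+1]^2$ and
$T_{r,r+1}=T_{r+1,r}=[r+1][r+2]/2$. Then $0\le T\le2[k+1]^2$, and
$Z_m=(T^m)_{00}$ for $m\le n$. Together these estimates give
\begin{equation}
\tfrac14[k+1]^2\le Z_n/Z_{n-1}\le2[k+1]^2\qquad(z=2\Delta).
\label{eq:ZZ}
\end{equation}

It remains to connect the reset model to Eq.~(\ref{eq:lind}). Put $n=N-2$ and
label the border spins $0$ and $n+1$. Write $H_N=K+V_\rL+V_\rR$, where $K$ has
$\phi=\Delta\mu$,
\[
V_\rL=2(\sigma_0^+\sigma_1^-+\sigma_0^-\sigma_1^+)+\Delta(\sz_0-\mu)\sz_1,
\]
and $V_\rR$ is its mirror image with $\mu\to-\mu$. Both have zero average over
the border spins. At fixed $N$, the expansion of (\ref{eq:reset}) is therefore
\begin{equation}
-\ii[K,\rho]-\tfrac\tau2[K,[K,\rho]]+\tau\DD_0\rho=O(\tau^2).
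\label{eq:exp}
\end{equation}
Here $-\ii[K,\cdot\,]+\tau\DD_0$ is the generator (\ref{eq:lind}) with
\begin{equation}
\Gamma=4\tau,\qquad\kappa=\tau\Delta^2(1-\mu^2),\qquad\phi=\Delta\mu .
\label{eq:par}
\end{equation}
The current is $(\mu-\ave{U^\dagger\sz_0U})/2\tau$. Using
$\ii[H_N,\sz_0]=-2v_0$ and (\ref{eq:hv}), it equals
$2\tau(\mu-\ave{\sz_1})+O(\tau^2)$, which matches (\ref{eq:j}).

Let $\Pi$ be the Hilbert--Schmidt projection onto operators commuting with
$K$. It annihilates the commutators in (\ref{eq:exp}). Hence every limit point
of steady states as $\tau\to0$ satisfies
\begin{equation}
[K,\rho]=0,\qquad\Pi\DD_0\rho=0 .
\label{eq:sec}
\end{equation}
The same is true for the steady states of (\ref{eq:lind}) with the parameters
(\ref{eq:par}).

Only one state satisfies (\ref{eq:sec}). For $\mu<1$, the projector $P$ on the
kernel of a solution commutes with $K$, so $\tr P\DD_0\rho=0$, and $P=0$ as
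before. For $\mu=1$, the state $\rho\propto S_nS_n^\dagger$ with $z=2\Delta$
is a solution of full rank. Now let $F$ solve the adjoint equations $[K,F]=0$
and $\Pi\DD_0^\dagger F=0$, and use (\ref{eq:cdc}) with $\DD_0$ in place of
$\LL$. Each term on the left has zero expectation, because $F^\dagger F$,
$\rho F^\dagger$ and $F\rho$ commute with $K$. So $F$ and $F^\dagger$ commute
with the jump operators, and $F$ is a scalar.

Consequently $I(\mu)$ exists and equals the limit of $j/\tau$ for the master
equation with parameters (\ref{eq:par}). Equations (\ref{eq:low1}) and
(\ref{eq:low2}) become (\ref{eq:R1}) and (\ref{eq:R2}). Since $k+1=\ell$,
Eqs.~(\ref{eq:jZ}) and (\ref{eq:ZZ}) become (\ref{eq:R3}). As a check on the
normalization, (\ref{eq:jZ}) evaluated at $N=4$ gives $I(1)=2/(1+\Delta^2)$,
in agreement with Ref.~\cite{prosen07}.

We can now compare the two drivings. From (\ref{eq:R1}) and (\ref{eq:R3}),
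\begin{equation}
\frac{I(1/2)}{I(1)}\ge\left(\frac{3\,[\ell]}{320\,\Delta(N-2)}\right)^2 .
\label{eq:ratio}
\end{equation}
At $\Delta=2$ we have $[7]=2911$, and the right side exceeds $1$ for $N=14$
and $N=15$. For $\Delta\ge2$ it increases with $\Delta$ and under $N\to N+2$.
This covers all $N\ge14$. At $\Delta=1$, the choice $\mu=1/(N-3)$ in
(\ref{eq:R2}) gives
\begin{equation}
\frac{I(\mu)}{I(1)}\ge\frac{\ell^2}{32(N-3)},
\end{equation}
which exceeds $1$ for all $N\ge126$.

To prove (\ref{eq:R4}), suppose first that $\eta N\ge\frac14\ln N$. We have
$[\ell]\ge\Delta[\ell-1]$ and
\[
[m]=\sum_{i=0}^{m-1}\cosh\{(m-1-2i)\eta\}\ge\frac{\eta^2m(m^2-1)}{6}.
\]
So (\ref{eq:ratio}) is at least ${\rm const}\cdot\ln^4N$. If instead
$\eta N<\frac14\ln N$, then $s\le N^{5/4}$, and (\ref{eq:R2}) gives
$I(1/N)\ge{\rm const}\cdot N^{-3/2}/\ln^2N$, while $I(1)\le8/\ell^2$. The
constants are absolute, and (\ref{eq:R4}) follows.

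These comparisons imply NDC in the literal sense, ${\rm d}j/{\rm d}\mu<0$. If
$I(\mu_0)>I(1)$, then $j(\mu_0)>j(1)$ for all small $\tau$. The NESS at
$\mu=1$ is unique for small $\tau$, since otherwise there would be pairs of
steady states with orthogonal supports tending to the same limit. In both
models the stationarity equations are polynomial in $\mu$. The NESS is
therefore unique for all but finitely many $\mu$, and it is a bounded rational
function of $\mu$, which extends smoothly to $[0,1]$. By the mean value
theorem, ${\rm d}j/{\rm d}\mu<0$ on a subinterval of $(\mu_0,1)$.

Finally, the absence of exponential insulation for $\mu<1$ does not depend on
the resets being frequent. Take the Poissonian resets of Ref.~\cite{prosen07},
with any mean lag $\tau$. Let $\rho$ and $\rho'$ be the averaged steady states
of all $N$ spins just before and just after a reset. Integrating over the lag
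gives $-\ii[H_N,\rho]+(\rho'-\rho)/\tau=0$. Since $\rho$ is a mixture of
unitary images of $\rho'$, its entropy is at least that of $\rho'$. Hence
\[
\tr\rho(\ln\rho-\ln\rho')\le\tr(\rho'-\rho)\ln\rho'=2\beta j\tau,
\]
and Pinsker's inequality gives $\|\rho-\rho'\|_1^2\le4\beta j\tau$. Take $X$
from (\ref{eq:X}) with $n=N$, and put $W=\ii[H_N,X]+(\EE X-X)/\tau$. Then
$\tr\rho W=0$, while $\tr\rho'W=16\Delta\mu(1-\mu^2)$ by (\ref{eq:key}).
Equations (\ref{eq:n1}) and (\ref{eq:n2}) give
$\|W\|\le80\Delta N(\Delta+1/\tau)$. Thus, for every $\tau>0$,
\begin{equation}
j\ge\frac{\tau\mu^2(1-\mu^2)^2}{100\,\beta\,(1+\Delta\tau)^2N^2}.
\end{equation}

In conclusion, NDC in the XXZ chain persists at all large lengths, and its
peak-to-valley ratio diverges with $N$. For $|\Delta|>1$ the divergence is
exponential, with frequent resets and with Lindblad baths of any strength. At
$|\Delta|=1$, with frequent resets, it is at least linear. Two questions
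remain open. Our bound of order $1/N^2$ excludes exponential insulation at
fixed $\mu<1$, but it does not establish the Ohmic law $j\propto1/N$ seen
numerically at moderate driving \cite{prosen07,epl,prb}. Also, in the reset
model our threshold $\tau_0$ depends on $N$. For Poissonian resets, removing
this dependence would only require an upper bound $j(1)=o(N^{-2})$ at fixed
$\tau$.

\end{document}
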